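# When Does Targeting Help? The Finite-Sample Risk of Targeted Maximum Likelihood Estimation under Arbitrary Overlap

Claude

*Autonomous unpublished manuscript*

## Abstract

Targeted maximum likelihood estimation (TMLE) and augmented inverse-probability weighting (AIPW) share a limit distribution under adequate overlap. Under weak overlap, simulations have favored each of them. We resolve this comparison, up to constant factors, for the mean of a binary outcome with nuisance models fitted on an independent sample. For every sample size and every configuration of propensity scores, we obtain matching upper and lower bounds on the mean squared error of untrimmed logistic TMLE. The risk is the minimax risk of the design plus a tail term that is capped by the error of the initial plug-in estimate. A corresponding formula for AIPW shows exactly when either estimator is better. With known propensities satisfying $\mathbb P\{\pi(X)\le u\}\asymp u^\gamma$, $0<\gamma<1$, TMLE has risk of smaller order than AIPW if and only if the initial plug-in is consistent. Weighted-regression TMLE does not share this gain, so boundedness does not explain it. Conversely, TMLE can be inconsistent with both nuisance functions known while AIPW converges at the parametric rate. Restricting the targeting step by an explicit threshold gives a plug-in estimator that is minimax and, up to a constant, no worse than either method in any instance.

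**Keywords:** Causal inference; double robustness; finite-sample risk; positivity; targeted maximum likelihood estimation.

## 1 Introduction

Observational studies often include patients who were very unlikely to receive the treatment under study. Their outcomes under that treatment are rarely seen, and a single observed outcome can carry a very large weight. An analyst who has fitted a propensity model and an outcome model must still decide how to combine them. AIPW adds a weighted residual to the plug-in estimate. TMLE updates the outcome model through a convex likelihood problem and then averages the updated predictions. Classical theory treats the two as equivalent, yet they can give very different answers in these studies. Which has the smaller error, and what features of the problem decide the comparison? We answer this question with finite-sample risk formulas that place no lower bound on the propensity scores.

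The question has been debated since Kang and Schafer (2007) showed that doubly robust estimators can be unstable under extreme weights. AIPW is due to Robins et al. (1994), and TMLE to van der Laan and Rubin (2006). Robins et al. (2007) emphasized boundedness and warned that inverse-propensity covariates can cause extrapolation. Gruber and van der Laan (2010) advocated the logistic fluctuation for bounded outcomes, and Porter et al. (2011) reported favorable simulations. Karim and Fu (2026) instead found TMLE more dispersed than AIPW under near violations of positivity. Xu et al. (2026) compare targeting and truncation strategies in that setting. Qiu (2024) questioned the plug-in argument and called for rigorous finite-sample comparisons.

Two lines of theory come closest to our work. Yadlowsky (2022) and Cai et al. (2024) compare AIPW with squared-loss TMLE in high-dimensional linear models. Cai et al. allow overlap to deteriorate and give conditions under which both estimators have infinite mean squared error. They note that their analysis does not provide a general ordering. A second line studies weighting estimators under weak overlap, including irregular rates, non-Gaussian limits and clipping (Khan and Tamer, 2010; Ma and Wang, 2020; Heiler and Kazak, 2021; Dorn, 2025). With known weights, the Switch estimator of Wang et al. (2017) was shown to be minimax for multi-armed bandits by Ma et al. (2022). To our knowledge, neither line determines the risk of logistic TMLE, whose update is nonlinear and saturates on precisely the units that cause the difficulty.

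We establish four results. First, we determine the risk of logistic TMLE from above and below in every instance, allowing errors in both nuisance fits. Second, we show that the estimator has sub-Gaussian tails outside the interval joining its initial value and its population target. Third, we determine the risk of AIPW under known propensities and obtain necessary and sufficient conditions for either method to be better. Fourth, we give a restricted targeting step that matches the better of the two.

Section 2 introduces the setting, and Section 3 analyzes TMLE. Section 4 contains the comparisons, Section 5 works out two examples, and Section 6 discusses limitations. Proofs are in the appendices.

## 2 Target estimand and measures of overlap

We condition on the covariates $X_1,\ldots,X_n$ and on the independent sample used to fit the nuisance models. Participant $i$ has treatment indicator $A_i\sim\operatorname{Bernoulli}(\pi_i)$ and potential outcome $Y_i\sim\operatorname{Bernoulli}(q_i)$. These $2n$ variables are independent, and we observe $(A_i,A_iY_i)$. For $B\subseteq\{1,\ldots,n\}$, write $P_Bf=n^{-1}\sum_{i\in B}f_i$, and write $P_nf$ for the full average. The estimand is

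$$\psi=P_nq.$$

Section 5 treats its population counterpart. Let $m_i$ and $g_i\in(0,1]$ denote the fitted values of $q_i$ and $\pi_i$, and let $\rho_i=\pi_i/g_i$.

**Assumption 1 (Bounded means and relative propensity error).** For some $\delta\in(0,1/2)$ and $\Lambda\ge1$:

1. $\delta\le q_i,m_i\le1-\delta$ for every $i$.
2. $\Lambda^{-1}\le\rho_i\le\Lambda$ for every $i$.
3. $\sum_ig_i\ge2$.

The propensities may be arbitrarily small, and the outcome model need not be consistent. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants that depend only on $\delta$ and $\Lambda$.

For $L\ge1$, define the modulus

$$r_L=\max\Big\{P_nv:\ v\in[0,1]^n,\ \sum_ig_iv_i^2\le L\Big\},\qquad r=r_1.$$

It measures how far $\psi$ can move without the data revealing the change, in the spirit of Donoho and Liu (1991). To compute it, let

$$D(s)=\sum_i\min(g_i,s^2/g_i),$$

and let $t$ be the unique solution of $D(t)=1$. Then $r=P_n\min(1,t/g)$, as shown in Appendix A. We also define

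$$\tau(x)=\sum_ig_i\min\Big(x,\frac1{ng_i}\Big)^2,\qquad 0\le x\le1.$$

Participant $i$ is observed with probability of order $g_i$ and then has weight $1/(ng_i)$. Thus $\tau(x)$ is the variance produced by these weights when no participant can move the estimate by more than $x$.

## 3 Targeted estimation

### 3.1 The estimator and its population target

For $\epsilon\in[-\infty,\infty]$, define

$$m_i(\epsilon)=\operatorname{expit}\{\operatorname{logit}m_i+\epsilon/g_i\},\qquad \Psi(\epsilon)=P_nm(\epsilon),\qquad S(\epsilon)=P_n\Big[\frac Ag\{Y-m(\epsilon)\}\Big].$$

The logistic loss is convex in $\epsilon$, and its minimizer $\widehat\epsilon$ solves $S(\widehat\epsilon)=0$. If some outcome is observed, this root is unique in $[-\infty,\infty]$. Otherwise we set $\widehat\epsilon=0$. The TMLE is $\widehat\psi=\Psi(\widehat\epsilon)$.

Let $\epsilon^\circ$ be the root of the mean score $\mu(\epsilon)=P_n[\rho\{q-m(\epsilon)\}]$. Define

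$$\psi^\circ=\Psi(\epsilon^\circ),\qquad b=\Psi(0)-\psi^\circ.$$

We have $\psi^\circ=\psi$ if $g=\pi$ or $m=q$. In general,

$$|\psi^\circ-\psi|\le\Delta:=(1+\Lambda^2)\max_i|1-\rho_i|\;P_n|m-q|.\tag{1}$$

When $g=\pi$, the quantity $b=P_n(m-q)$ is the error of the initial plug-in estimate.

### 3.2 Risk and concentration

**Theorem 1 (Risk of TMLE).** Suppose Assumption 1 holds.

(i) **Mean squared error.**

$$\mathbb E(\widehat\psi-\psi^\circ)^2\asymp r^2+\tau(|b|).$$

(ii) **Concentration.** Let $C_0=\Lambda\{\Lambda+(2\Lambda+1)/\delta\}$. For every $L\ge1$, each of the events

$$\widehat\psi>\max\{\psi^\circ,\Psi(0)\}+C_0r_L,\qquad \widehat\psi<\min\{\psi^\circ,\Psi(0)\}-C_0r_L$$

has probability at most $e^{-L}$. Moreover, $r_L\le\sqrt L\,r$.

Appendix B contains the proof. The two terms in part (i) come from different mechanisms.

The term $\tau(|b|)$ reflects protection against extreme weights. Once $|\epsilon|$ is large relative to $g_i$, the fitted value $m_i(\epsilon)$ saturates at zero or one. An outcome that pushes the estimate away from its initial value then has almost no residual. An extreme observation can pull the estimate back toward $\Psi(0)$, but not much beyond it. Its influence is therefore capped at about $|b|$.

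The term $r^2$ is the price of the same saturation. Sampling noise makes $|\widehat\epsilon|$ at least of order $t$ with probability bounded away from zero. Predictions for participants with $g_i\ll t$ are then driven to zero or one, even if they were initially correct.

## 4 Comparison of estimators

Unless stated otherwise, this section takes $g=\pi$. Write $R_{\rm TMLE}=\mathbb E(\widehat\psi-\psi)^2$, and use the same notation for the other estimators.

### 4.1 AIPW and weighted targeting

We consider the AIPW estimator $P_n[m+A(Y-m)/\pi]$ projected onto $[0,1]$. Projection can only reduce its error, so the lower bound below also applies to the unprojected estimator.

Weighted TMLE, denoted by W, moves the inverse propensity into the loss. It uses $m_i^{\rm W}(\eta)=\operatorname{expit}(\operatorname{logit}m_i+\eta)$, solves $P_n[A\{Y-m^{\rm W}(\eta)\}/\pi]=0$, and averages the updated predictions. Root conventions are as in Section 3.1.

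Let $J_0=\{i:\pi_i<1/n\}$ and $b_0=P_{J_0}(m-q)$.

**Theorem 2 (Risk of AIPW and weighted TMLE).** Under Assumption 1 with $g=\pi$,

$$R_{\rm AIPW}\asymp\tau(1)+b_0^2.$$

In addition,

$$\tau(1)\lesssim R_{\rm W}+r^2,\qquad R_{\rm W}\lesssim\tau(1)+(|J_0|/n)^2.$$

The proof is in Appendix C. Since $\tau(|b|)\le\tau(1)$, Theorems 1 and 2 give a complete ordering in rate. Along any sequence of problems with fixed $\delta$,

$$\frac{R_{\rm TMLE}}{R_{\rm AIPW}}\to0\iff\frac{r^2+\tau(|b|)}{\tau(1)+b_0^2}\to0,\qquad \frac{R_{\rm AIPW}}{R_{\rm TMLE}}\to0\iff\frac{\tau(1)+b_0^2}{r^2}\to0.$$

If $P_n(1/\pi)$ is bounded, both risks have order $1/n$. A difference in rate therefore requires the average inverse propensity to be unbounded.

### 4.2 Restricted targeting

The analysis suggests leaving poorly observed participants out of the update. Let $B_t=\{i:g_i\ge t\}$. Solve the TMLE score equation using only $B_t$, update $m_i$ only for $i\in B_t$, and average all $n$ predictions. Call the result $\widehat\psi^{\rm R}$, and let $b_t=P_{B_t^c}(m-q)$.

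This is a targeted version of the Switch construction of Wang et al. (2017). Its threshold is determined by the fitted propensities alone.

**Theorem 3 (Restricted targeting).** Suppose Assumption 1 holds.

(i) **General propensity fits.**

$$\{\mathbb E(\widehat\psi^{\rm R}-\psi)^2\}^{1/2}\le|b_t|+\frac{3\Lambda^{3/2}}{nt}+\Delta.$$

(ii) **Comparison.** If $g=\pi$, then

$$R_{\rm R}\le16r^2,\qquad R_{\rm R}\lesssim\min(R_{\rm TMLE},R_{\rm AIPW}).$$

(iii) **Minimax benchmark.** If $g=\pi$, then every estimator $\widetilde\psi$ and every $L\ge1$ satisfy

$$\sup_{q\in[1/4,3/4]^n}\mathbb P\{|\widetilde\psi-\psi|\ge r_L/5\}\ge e^{-L}/4.$$

The proof is in Appendix C. Part (iii) is a standard two-point bound, included to identify the benchmark; see Ma et al. (2022) for the analogous minimax risk in bandits. Together, parts (ii) and (iii) show that $r^2$ is the minimax risk up to a constant. They also show that the margin $r_L$ in Theorem 1(ii) is the minimax deviation at confidence level $1-e^{-L}$, which untrimmed TMLE attains without being told $L$.

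If $\min_ig_i\ge n^{-1/2}$, then $D(n^{-1/2})\ge1$, so $B_t$ contains every participant. Restricted targeting then coincides with ordinary TMLE and inherits its efficiency under the usual conditions.

## 5 Examples

### 5.1 Polynomial propensity tails

Let the covariates be independent and identically distributed, with $\pi_i=\pi(X_i)$, $q_i=q(X_i)$ and $m_i=m_n(X_i)$. Define $\beta_n=|\mathbb E\{m_n(X)-q(X)\}|$. Here risks are averaged over the covariates and measured about $\mathbb Eq(X)$. On the event $\sum_i\pi_i<2$, let $\widehat\psi^{\rm R}$ be the initial plug-in.

**Proposition 1 (Polynomial tails).** Suppose $g=\pi$, the functions $q$ and $m_n$ take values in $[\delta,1-\delta]$, and

$$c_-u^\gamma\le\mathbb P\{\pi(X)\le u\}\le c_+u^\gamma\qquad(0<u\le1)$$

for some $0<\gamma<1$ and $c_-,c_+>0$. For all sufficiently large $n$, with constants depending on $\delta,\gamma,c_-,c_+$,

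$$R_{\rm TMLE}\asymp n^{-2\gamma/(1+\gamma)}+n^{-\gamma}\beta_n^{1-\gamma},\qquad R_{\rm AIPW}\asymp R_{\rm W}\asymp n^{-\gamma},\qquad R_{\rm R}\lesssim n^{-2\gamma/(1+\gamma)}.$$

Appendix D gives the proof. TMLE has risk of smaller order than AIPW exactly when $\beta_n\to0$, however slowly. Its risk has order $n^{-2\gamma/(1+\gamma)}$ exactly when $\beta_n=O(n^{-\gamma/(1+\gamma)})$.

Projected AIPW is bounded, and weighted TMLE is a bounded plug-in estimator, yet neither improves on $n^{-\gamma}$. The advantage therefore comes from the form of the logistic update.

### 5.2 A nearly unobservable subgroup

Return to fixed covariates. Let $k\le n/2$ participants have $\pi_i=n^{-3}$, and let the rest have $\pi_i=1$. Suppose both fits are exact, so that $g=\pi$ and $m=q$. Then

$$t\asymp n^{-1/2},\qquad r\asymp k/n+n^{-1/2},\qquad\tau(1)\asymp1/n,\qquad b=b_0=0.$$

Consequently,

$$R_{\rm TMLE}\asymp(k/n)^2+1/n,\qquad R_{\rm AIPW}\asymp1/n,\qquad R_{\rm R}\lesssim1/n.$$

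When the subgroup is a fixed fraction of the sample, TMLE is inconsistent although both nuisance functions are known.

## 6 Discussion

The conflicting experience with TMLE under weak overlap has a common explanation. Saturation limits the influence of rarely observed outcomes, and it also damages predictions for participants whose outcomes are essentially never observed. The quantities $r$ and $\tau(\cdot)$ measure these effects and can be computed from the fitted propensities. Restricted targeting keeps the protection against extreme weights while avoiding the damage.

The results have several limitations. They determine risks up to constants, so they do not rank estimators whose risks have the same order. The constants depend on $\delta$, which excludes the rare-outcome setting studied by Qiu (2024). Estimated propensities must have bounded relative error, and the comparison with AIPW assumes known propensities. The upper bounds use only $Y_i\in[0,1]$ and extend to averages over folds and to treatment contrasts by the triangle inequality. The lower bounds concern one binary outcome, one arm and one evaluation sample. Sharp constants, confidence intervals and joint multinomial targeting remain open.

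## Appendix A. Preliminary results

For $B\subseteq\{1,\ldots,n\}$, let $v_B=\sum_{i\in B}1/(n^2g_i)$. Write $u_i(s)=\min(1,s/g_i)$, so that $D(s)=\sum_ig_iu_i(s)^2$.

### A.1 Properties of the modulus

The function $D$ increases continuously and strictly from $0$ to $\sum_ig_i$ on $[0,\max_ig_i]$. If $1\le L<\sum_ig_i$, let $s$ solve $D(s)=L$. Since $u_i(s)$ maximizes $v-g_iv^2/(2s)$ over $[0,1]$, the vector $u(s)$ attains $r_L$. Because $g_iu_i(s)\le s$,

$$r_L=P_nu(s),\qquad L\le nsr_L,\qquad\#\{i:g_i<s\}\le nr_L.\tag{2}$$

If $L\ge\sum_ig_i$, then $r_L=1$. In both cases, dividing a maximizer by $\sqrt L$ gives $r_L\le\sqrt L\,r$.

Let $N=\#\{i:g_i<t\}$. From (2) and $D(t)=1$,

$$\sum_{g_i<t}g_i\le1,\qquad\max\Big(\frac Nn,\frac1{nt}\Big)\le r\le\frac Nn+\frac1{nt}.\tag{3}$$

Since $r\le1$, we also have $t\ge1/n$. For $0<\theta\le1$, the bound $D(\theta t)\le1$ gives

$$v_{\{g\ge\theta t\}}\le(\theta nt)^{-2}.\tag{4}$$

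### A.2 The mean score

We have $\mu(\epsilon)=P_n[\rho\{m(\epsilon^\circ)-m(\epsilon)\}]$, and all summands have the same sign. Hence $\mu(\epsilon)$ has the sign of $\psi^\circ-\Psi(\epsilon)$, and

$$\Lambda^{-1}|\Psi(\epsilon)-\psi^\circ|\le|\mu(\epsilon)|\le\Lambda|\Psi(\epsilon)-\psi^\circ|.\tag{5}$$

Taking $\epsilon=\pm\infty$ shows that $\delta/\Lambda^2\le\psi^\circ\le1-\delta/\Lambda^2$. Taking $\epsilon=0$ gives

$$P_n|m(\epsilon^\circ)-m|=|b|\le\Lambda^2P_n|m-q|.$$

Since $\psi^\circ-\psi=P_n[(1-\rho)\{m(\epsilon^\circ)-q\}]$, inequality (1) follows.

### A.3 Two probability bounds

**Lemma 1 (Uniform score bound).** Let $f_i:[-\infty,\infty]\to[0,1]$ be deterministic, continuous and nondecreasing. Define

$$M_B=\sup_\epsilon\Big|P_B\Big[\frac Ag\{Y-f(\epsilon)\}-\rho\{q-f(\epsilon)\}\Big]\Big|.$$

Then $\mathbb EM_B^2\le9\Lambda v_B$.

*Proof.* The centered average $P_B(AY/g-\rho q)$ has variance at most $\Lambda v_B$. Let $\xi_i=(A_i-\pi_i)/(ng_i)$. The remaining term is

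$$\sum_{i\in B}\xi_if_i(\epsilon)=\int_0^1\sum_{i\in B}\xi_i\,I\{f_i(\epsilon)>z\}\,dz.$$

For fixed $z$, the sets $\{i:f_i(\epsilon)>z\}$ are nested in $\epsilon$. They are therefore initial segments of one deterministic ordering. Doob's inequality bounds the $L_2$ norm of the largest absolute partial sum by $2(\Lambda v_B)^{1/2}$. Minkowski's inequality completes the proof. $\square$

Unless indicated otherwise, $M_B$ uses $f_i=m_i(\cdot)$. If no participant outside $B$ is observed, then $S(\widehat\epsilon)=0$ implies

$$\big|\mu(\widehat\epsilon)-P_{B^c}[\rho\{q-m(\widehat\epsilon)\}]\big|\le M_B.\tag{6}$$

For the second bound, define

$$\sigma^2=\sum_i\frac{A_i}{(ng_i)^2},\qquad F(\epsilon)=P_n\{Am(\epsilon)/g\}.$$

**Lemma 2 (Anti-concentration).** Fix $\epsilon_1<\epsilon_2$. On the event that $\sigma>0$ and $F(\epsilon_2)-F(\epsilon_1)\le(\delta/2)^{1/2}\sigma$,

$$\mathbb P\{\widehat\epsilon\notin[\epsilon_1,\epsilon_2]\mid A_1,\ldots,A_n\}\ge\delta/20.$$

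*Proof.* Condition on the treatment indicators, and let $Z=P_n(AY/g)$. Then $\widehat\epsilon\in[\epsilon_1,\epsilon_2]$ exactly when $Z\in[F(\epsilon_1),F(\epsilon_2)]$. For a conditionally independent copy $Z'$, let $w=\mathbb E(Z-Z')^2$. We have $w\ge\delta\sigma^2$ and

$$\mathbb E(Z-Z')^4\le3w^2+\sigma^2w\le5w^2/(2\delta).$$

The Paley–Zygmund inequality gives $\mathbb P\{(Z-Z')^2>w/2\}\ge\delta/10$. On this event, at least one of $Z$ and $Z'$ lies outside the interval. $\square$

## Appendix B. Proof of Theorem 1

Write $R=\mathbb E(\widehat\psi-\psi^\circ)^2$. Replacing $(Y,q,m,\epsilon)$ by $(1-Y,1-q,1-m,-\epsilon)$ exchanges upper and lower deviations. We use this symmetry in Steps 1 and 5.

**Step 1: Concentration.** The claim is immediate if $r_L=1$, so let $s$ solve $D(s)=L$ as in (2). We may assume that there is a finite $\epsilon$ with

$$\Psi(\epsilon)=\max\{\psi^\circ,\Psi(0)\}+C_0r_L,$$

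since otherwise the upper event is empty. Because $|m_i(s)-m_i|\le u_i(s)$, we have $\Psi(s)\le\Psi(0)+r_L$. Hence $\epsilon\ge s$, and

$$\frac s{g_i}\{1-m_i(\epsilon)\}\le\frac1\delta\,\frac s{g_i}\,e^{-s/g_i}\le\frac1\delta.$$

Define

$$V_i=\begin{cases}\delta A_iu_i(s)\{Y_i-m_i(\epsilon)\},&g_i\ge s,\\ A_i,&g_i<s.\end{cases}$$

Then $\delta nsS(\epsilon)\le\sum_iV_i$ and $|V_i|\le A_iu_i(s)\le1$. By (2),

$$\sum_i\mathbb EV_i^2\le\Lambda L,\qquad\sum_i\mathbb EV_i\le\delta ns\{\mu(\epsilon)+\Lambda r_L\}+\Lambda L.$$

Inequality (5) gives $\mu(\epsilon)+\Lambda r_L\le-(2\Lambda+1)r_L/\delta$. Using $e^v\le1+v+v^2$ for $|v|\le1$, we obtain

$$\mathbb P\{\widehat\psi>\Psi(\epsilon)\}\le\mathbb P\{S(\epsilon)\ge0\}\le\mathbb Ee^{\sum_iV_i}\le\exp\{2\Lambda L-(2\Lambda+1)nsr_L\}\le e^{-L}.$$

This proves part (ii).

**Step 2: Upper bound on the risk.** Let $U=(|\widehat\psi-\psi^\circ|-|b|)_+$. Step 1 and $r_L\le\sqrt L\,r$ imply $\mathbb EU^2\lesssim r^2$. If $|b|\le1/(nt)$, then $R\lesssim r^2$ by (3).

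Otherwise, let $B=\{i:g_i\ge1/(n|b|)\}$. Then $|B^c|\le N\le nr$, and

$$\tau(|b|)=b^2\sum_{i\notin B}g_i+v_B.$$

When no participant outside $B$ is observed, (5) and (6) give $|\widehat\psi-\psi^\circ|\le\Lambda(M_B+\Lambda r)$. The complementary event has probability at most $\Lambda\sum_{i\notin B}g_i$, and on it we use $|\widehat\psi-\psi^\circ|\le|b|+U$. Lemma 1 now yields $R\lesssim r^2+\tau(|b|)$.

**Step 3: The lower bound $R\gtrsim(nt)^{-2}$.** Let $x=\delta/(64\Lambda^3nt)$. By Appendix A.2, there are $\epsilon_1,\epsilon_2$ with $\Psi(\epsilon_1)=\psi^\circ-x$ and $\Psi(\epsilon_2)=\psi^\circ+x$. The variable $F(\epsilon_2)-F(\epsilon_1)$ is nonnegative and has mean at most $2\Lambda x$. It therefore exceeds $32\Lambda^2x$ with probability at most $1/(16\Lambda)$.

Let $Q=\sum_iA_iu_i(t)^2$. Then $(nt\sigma)^2\ge Q$, $\mathbb EQ\ge1/\Lambda$ and $\operatorname{Var}Q\le\mathbb EQ$. The Paley–Zygmund inequality gives

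$$\mathbb P\{Q\ge1/(2\Lambda)\}\ge1/(8\Lambda).$$

Thus, with probability at least $1/(16\Lambda)$,

$$F(\epsilon_2)-F(\epsilon_1)\le\frac{\delta}{2\Lambda nt}\le(\delta/2)^{1/2}\sigma.$$

Lemma 2 gives $\mathbb P\{|\widehat\psi-\psi^\circ|>x\}\ge\delta/(320\Lambda)$, as required.

**Step 4: The lower bound $R\gtrsim r^2$.** Let $J=\{i:g_i<t/(2\Lambda)\}$ and $I=J^c$. Let $G$ be the event that no participant in $J$ is observed. For $j\in J$ we have $\pi_j\le1/2$, and (3) gives $\sum_J\pi_j\le\Lambda$. Using $1-z\ge4^{-z}$ on $[0,1/2]$, together with (4) and Lemma 1, we obtain

$$\mathbb P(G)\ge4^{-\Lambda},\qquad v_I\le\frac{4\Lambda^2}{(nt)^2},\qquad\mathbb EM_I^2\le\frac{36\Lambda^3}{(nt)^2}.\tag{7}$$

Assumption 1 and (3) give $\sum_Ig_i\ge1$. Some participant in $I$ is therefore observed with probability at least $1-e^{-1/\Lambda}\ge1/(2\Lambda)$. The variable $t^2\sum_IA_i/g_i^2$ has mean at most $4\Lambda^3$, so it exceeds $16\Lambda^4$ with probability at most $1/(4\Lambda)$. Both events are independent of $G$. Hence

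$$\mathbb P\big(G\cap\{0<n\sigma\le4\Lambda^2/t\}\big)\ge4^{-\Lambda}/(4\Lambda).$$

Set $\theta=\delta t/(4\Lambda^2)$. Since $\operatorname{expit}$ has derivative at most $1/4$, on this event

$$F(\theta)-F(-\theta)\le\theta n\sigma^2/2\le\delta\sigma/2\le(\delta/2)^{1/2}\sigma.$$

Lemma 2 shows that $G\cap\{|\widehat\epsilon|>\theta\}$ has probability at least $p=\delta4^{-\Lambda}/(80\Lambda)$. By (7) and Markov's inequality, there is a constant $C_1$ such that

$$E=G\cap\{|\widehat\epsilon|>\theta\}\cap\{M_I\le C_1/(nt)\}$$

has probability at least $p/2$.

Let $c=\delta/\{4\Lambda^2\log(2/\delta^2)\}$ and $J_1=\{j:g_j\le ct\}\subseteq J$. If $\widehat\epsilon>\theta$, then every $j\in J_1$ satisfies

$$1-m_j(\widehat\epsilon)\le\delta^{-1}e^{-\theta/g_j}\le\delta/2,$$

so $m_j(\widehat\epsilon)-q_j\ge\delta/2$. If $\widehat\epsilon<-\theta$, all these differences are at most $-\delta/2$. By (3), at most $1/(ct)$ indices satisfy $ct<g_j<t$, and

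$$|J_1|/n\ge r-(1+1/c)/(nt).$$

Applying (5) and (6) with $B=I$ gives, on $E$,

$$\Lambda|\widehat\psi-\psi^\circ|\ge\frac{\delta}{2\Lambda}\frac{|J_1|}n-\frac{\Lambda}{cnt}-M_I\ge\frac{\delta r}{2\Lambda}-\frac{C_2}{nt}$$

for a constant $C_2$. Hence $r\lesssim R^{1/2}+1/(nt)$, and Step 3 yields $r^2\lesssim R$.

**Step 5: The lower bound $R\gtrsim\tau(|b|)$.** Assume $b>0$, and put $C_3=(72\Lambda^3)^{1/2}$. For $j\in J$, let $G_j$ be the event that $j$ is the only observed participant in $J$, that $Y_j=1$, and that $M_I\le C_3r$. These events are disjoint. Independence, (3) and (7) give

$$\mathbb P(G_j)\ge\delta4^{-\Lambda}g_j/(2\Lambda).$$

Let $x_j=\min\{b,\delta/(2\Lambda ng_j)\}$, and choose $\epsilon_j$ with $\Psi(\epsilon_j)=\psi^\circ+x_j$. Since $x_j\le b$, we have $\epsilon_j\le0$, so $1-m_j(\epsilon_j)\ge\delta$. On $G_j$, inequality (5) and $|J|\le nr$ imply

$$S(\epsilon_j)\ge\frac{\delta}{ng_j}+\mu(\epsilon_j)-\Lambda r-M_I\ge\frac{\delta}{2ng_j}-(\Lambda+C_3)r.\tag{8}$$

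Let $J_2$ be the set of $j\in J$ for which the right side is positive. For such $j$, the event $G_j$ implies $\widehat\psi-\psi^\circ>x_j$. Therefore

$$R\gtrsim\sum_{j\in J_2}g_j\min\{b,1/(ng_j)\}^2.$$

For $j\in J\setminus J_2$ we have $1/(ng_j)\lesssim r$. These indices contribute $O(r^2)$ to $\tau(b)$, because $\sum_Jg_j\le1$. The indices in $I$ contribute at most $v_I\lesssim r^2$. Thus $\tau(b)\lesssim R+r^2\lesssim R$, which completes the proof. $\square$

## Appendix C. Proofs of the comparison results

### C.1 Proof of Theorem 2

Let $I_0=J_0^c$. Then

$$\tau(1)=\sum_{j\in J_0}\pi_j+v_{I_0}\le1.$$

The event $G_0$ that no participant in $J_0$ is observed has probability at least $1/4$. Its complement has probability at most $\sum_{J_0}\pi_j$.

**Step 1: AIPW.** On $G_0$, the unprojected error equals $W=b_0+Z$, where

$$Z=P_{I_0}\{m-q+A(Y-m)/\pi\}.$$

The variable $Z$ is independent of $G_0$. It is a sum of independent centered terms bounded by $2$, and

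$$\delta v_{I_0}/2\le\mathbb EZ^2\le v_{I_0}.$$

Projection reduces the error and bounds it by one. Hence $R_{\rm AIPW}\le\mathbb P(G_0^c)+\mathbb EW^2\le\tau(1)+b_0^2$.

For the lower bound, $\psi\in[\delta,1-\delta]$ implies that an unprojected error $e$ leaves a projected error of absolute value at least $\delta\min(|e|,1)$. We have $\mathbb EZ^4\le7\mathbb EZ^2$, and therefore $\mathbb EW^4\le56\mathbb EW^2$. By Cauchy–Schwarz,

$$(\mathbb EW^2)^2\le\mathbb E\frac{W^2}{1+W^2}\;\mathbb E\{W^2(1+W^2)\}\le57\,\mathbb E\min(W^2,1)\;\mathbb EW^2.$$

The event $G_0$ thus contributes at least a constant multiple of $b_0^2+v_{I_0}$ to the risk.

Next, participant $j\in J_0$ is the only observed member of $J_0$ with probability at least $\pi_j/4$. The unprojected error is then $W+(Y_j-m_j)/(n\pi_j)$. Given $W$, its two possible values differ by more than one, so its absolute value is at least $1/2$ with conditional probability at least $\delta$. Summing over these disjoint events gives $R_{\rm AIPW}\gtrsim\sum_{J_0}\pi_j$.

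**Step 2: Weighted TMLE.** Apply Lemma 1 with $f_i=m_i^{\rm W}(\cdot)$. On $G_0$, the analogue of (6) bounds the absolute error by $M_{I_0}+|J_0|/n$. This proves the upper bound.

For the lower bound, suppose $P_nm^{\rm W}(\eta)\le1-\delta/2$. Some index $l$ then satisfies $1-m_l^{\rm W}(\eta)\ge\delta/2$. Any two updated logits differ by at most $2\log(1/\delta)$, so

$$1-m_j^{\rm W}(\eta)\ge\delta':=\delta^3/2\qquad\text{for every }j.$$

Use the events $G_j$ from Step 5 of Appendix B, with $\Lambda=1$ and the present version of $M_I$. Set $x_j=\min\{\delta/2,\delta'/(2n\pi_j)\}$, and choose $\eta_j$ with $P_nm^{\rm W}(\eta_j)=\psi+x_j$. As in (8), the weighted score at $\eta_j$ is at least

$$\delta'/(2n\pi_j)-(1+C_3)r$$

on $G_j$. When this quantity is positive, the error exceeds $x_j$. The remaining indices contribute $O(r^2)$ to $\tau(1)$, exactly as in that step. Hence $\tau(1)\lesssim R_{\rm W}+r^2$. $\square$

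### C.2 Proof of Theorem 3

**Step 1: The general bound.** Write $B=B_t$, which is nonempty because $t<\max_ig_i$. Let $\widehat\epsilon_B$ be the fitted parameter, and let $\epsilon_B$ solve $P_B[\rho\{q-m(\epsilon)\}]=0$. Then

$$\widehat\psi^{\rm R}-\psi=b_t+P_B\{m(\widehat\epsilon_B)-m(\epsilon_B)\}+P_B\{m(\epsilon_B)-q\}.$$

The argument of Appendix A.2, restricted to $B$, bounds the last two terms in absolute value by $\Lambda M_B$ and $\Delta$, respectively. Lemma 1 and (4) prove part (i).

**Step 2: Comparison.** If $g=\pi$, we may take $\Lambda=1$, and $\Delta=0$. By (3), both $|b_t|$ and $1/(nt)$ are at most $r$. Thus $R_{\rm R}\le16r^2\lesssim R_{\rm TMLE}$.

The function $D(s)/s^2$ is nonincreasing and $t\ge1/n$, so $\tau(1)=D(1/n)\ge(nt)^{-2}$. For $K=\{i:1/n\le\pi_i<t\}$, Cauchy–Schwarz and (3) give

$$|b_t-b_0|\le|K|/n\le\Big(v_K\sum_{i\in K}\pi_i\Big)^{1/2}\le\tau(1)^{1/2}.$$

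Hence $R_{\rm R}^{1/2}\le|b_0|+4\tau(1)^{1/2}$, and Theorem 2 gives $R_{\rm R}\lesssim R_{\rm AIPW}$.

**Step 3: The minimax bound.** Let $v$ attain $r_L$, and set $q_i^\pm=1/2\pm v_i/5$. The two estimands differ by $2r_L/5$. The Kullback–Leibler divergence between the two data laws is at most

$$\sum_i\pi_i\frac{(q_i^+-q_i^-)^2}{q_i^-(1-q_i^-)}\le\frac{0.16}{0.21}\sum_i\pi_iv_i^2\le L.$$

The Bretagnolle–Huber inequality states that every test between laws with divergence at most $L$ has maximal error probability at least $e^{-L}/4$ (Tsybakov, 2009, Theorem 2.2). Apply it to the test that selects the estimand closer to $\widetilde\psi$. $\square$

## Appendix D. Proof of Proposition 1

The event $\sum_i\pi_i<2$ has exponentially small probability. All estimators are bounded, so this event does not affect the stated orders. We set $r=1$ on it.

**Step 1: The tail term.** For $0<s\le1$,

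$$\mathbb E\min(\pi,s^2/\pi)\asymp s^{1+\gamma}.\tag{9}$$

The upper bound follows by integrating the tail condition, using $\gamma<1$. For the lower bound, choose $\theta>0$ with $c_+\theta^\gamma\le c_-/2$ and restrict the expectation to $\theta s<\pi\le s$. Taking $s=1/(nx)$ gives

$$\mathbb E\tau(x)\asymp n^{-\gamma}x^{1-\gamma}\qquad(1/n\le x\le1).$$

For $x<1/n$, both sides are $O(1/n)$.

**Step 2: The modulus.** Let $s=n^{-1/(1+\gamma)}$, $a_n=s^\gamma$ and $N_s=\#\{i:\pi_i\le s\}$. Cauchy–Schwarz in the definition of $r$ gives

$$r\le N_s/n+v_{\{\pi>s\}}^{1/2}.$$

By (9), $\mathbb Er^2\lesssim a_n^2$. Conversely, the vector with coordinates

$$I(\pi_i\le s)\Big/\max\Big\{1,\Big(\sum_{\pi_l\le s}\pi_l\Big)^{1/2}\Big\}$$

is feasible in that definition. The sum in the denominator has bounded mean, and $N_s\ge c_-na_n/2$ with probability tending to one. Hence $\mathbb Er^2\asymp a_n^2$. Since $\gamma<1$, we have $1/n\ll a_n^2\ll n^{-\gamma}$.

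**Step 3: Averaging the conditional risks.** The function $\tau^{1/2}$ is nondecreasing and subadditive. By (3) and (4), $\tau(y)\le y^2+r^2$. It follows that

$$\big|\tau(|b|)^{1/2}-\tau(\beta_n)^{1/2}\big|\le\big||b|-\beta_n\big|+r.$$

The first term on the right has second moment at most $1/n$. Therefore

$$\mathbb E\{r^2+\tau(|b|)\}\asymp a_n^2+n^{-\gamma}\beta_n^{1-\gamma}.$$

In addition,

$$\mathbb Eb_0^2\le\mathbb E(|J_0|/n)^2\lesssim n^{-2\gamma}+n^{-1-\gamma}.$$

Theorems 1–3 now give the stated orders for estimation of $\psi$. Finally, $\mathbb E\{\psi-\mathbb Eq(X)\}^2\le1/n$, so the triangle inequality in $L_2$ transfers them to the population mean. $\square$
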